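# Nilpotents in commutative rings of weak global dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** A commutative ring embeds in a commutative ring of weak global dimension at most two if and only if its nilradical is torsion-free as an abelian group. More precisely, every commutative $\mathbb Q$-algebra is a direct summand of such a ring, while the nilradical of such a ring is always a $\mathbb Q$-vector space. In particular, a commutative ring of finite global dimension can have nonzero nilpotent elements. This happens for a local ring of Krull dimension zero, weak global dimension two and global dimension three, and the last two numbers are the smallest possible.

## 1. Introduction

All rings are commutative with identity, and subrings share the identity. We write $\operatorname{wdim}R$ for the weak global dimension, $\operatorname{gldim}R$ for the global dimension, $\operatorname{fd}$ for flat dimension, and $\operatorname{Nil}(R)$ for the nilradical.

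### Previous results

Much of the homological study of Prüfer-like rings concerns special cases of one question:

> *Does finite weak global dimension force a commutative ring to be reduced?*

The answer is yes if $\operatorname{wdim}R\le 1$, if $\operatorname{gldim}R\le 2$, or if $R$ is coherent (see [G1]). It is also yes for the following successively larger classes:

- arithmetical rings, by Osofsky [O1];
- rings whose finitely generated ideals are quasi-projective, by Abuhlail, Jarrar and Kabbaj [AJK];
- Gaussian rings, by Donadze and Thomas [DT], who proved the conjecture of Bazzoni and Glaz [BG].

These three theorems are usually stated as "$\operatorname{wdim}R\in\{0,1,\infty\}$". This is equivalent, because a Gaussian ring is reduced exactly when its weak global dimension is at most one [G2]. Zhang [Z2] has since shown that Gaussian rings have finitistic weak dimension at most two.

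In the other direction, Osofsky [O2] constructed a local ring of finite global dimension with zero divisors. Zhang [Z1] constructed reduced total rings of quotients of every finite weak global dimension, answering a question in [GS]. I know of no earlier example of a non-reduced commutative ring of finite weak global dimension. Nor do I know of a result excluding nilpotents in weak dimension two without an additional finiteness or ideal-theoretic hypothesis.

### New results

The answer to the question is no. In characteristic zero, weak dimension two imposes no condition at all on subrings.

**Theorem A.** *Every $\mathbb Q$-algebra $A$ is a subring of a ring $R$ such that $\operatorname{wdim}R\le2$, $|R|=|A|$, and $A$ is a direct summand of $R$ as an $A$-module. If $A$ is a domain, $R$ can be chosen to be a domain. If $A$ is local of Krull dimension zero, $R$ can be chosen local of Krull dimension zero.*

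There is, however, an arithmetic obstruction. It gives the opposite answer in weak dimension two and positive characteristic.

**Theorem B.** *If $\operatorname{wdim}R\le2$, then $\operatorname{Nil}(R)$ is a $\mathbb Q$-vector space. In particular, $R$ is reduced if it has positive characteristic, or more generally if $\bigcap_{m\ge1}mR=0$.*

The subrings of rings of weak dimension at most one are exactly the reduced rings. Theorems A and B settle the next dimension completely.

**Theorem C.** *A ring $A$ embeds in a ring of weak global dimension at most two if and only if no nonzero nilpotent element of $A$ has finite additive order.*

*Proof from Theorems A and B.* Necessity follows from Theorem B. Conversely, the kernel of
$$A\longrightarrow (A\otimes_{\mathbb Z}\mathbb Q)\times\prod_{\mathfrak p\in\operatorname{Spec}A}\operatorname{Frac}(A/\mathfrak p)$$
consists of the nilpotent elements of finite additive order. The product of fields has weak dimension zero, and Theorem A applies to the first factor. ∎

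**Corollary D.**

1. *There is a countable non-reduced local ring of Krull dimension zero with $\operatorname{wdim}=2$ and $\operatorname{gldim}=3$. No non-reduced ring has a smaller value of either dimension.*
2. *For every $n\ge2$ there is a local ring of Krull dimension zero and weak global dimension exactly $n$.*
3. *There is a domain with $\operatorname{wdim}\le2$ and $\operatorname{gldim}\le3$ that is not seminormal.*

The rings in (2) are Prüfer rings and remain so at every prime, unlike the examples of dimension at least two in [Z1]. Thus the Bazzoni–Glaz trichotomy fails even for zero-dimensional local Prüfer rings.

One ingredient of Theorem B works in every finite dimension. It shows that Theorem A has no analogue in characteristic $p$, whatever bound replaces $2$.

**Theorem E.** *Let $\operatorname{wdim}R<n$, let $p$ be a prime, and put $q=p^n$. Then for all $x_1,\dots,x_n\in R$,*
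$$(x_1\cdots x_n)^{q-1}\in(p,x_1^q,\dots,x_n^q).$$
*Consequently, some $\mathbb F_p$-algebra embeds in no ring of finite weak global dimension.*

I do not know whether Theorem B extends to finite weak dimension greater than two.

### Methods and credit

For Theorem A we adjoin generic solutions of the equations expressing flatness, in the spirit of Hochster's modifications [Ho]. A Reynolds operator shows that each step splits.

The model for the dependence on the characteristic is Hochster's example of the subring generated by the maximal minors of a generic $2\times3$ matrix. It is a direct summand of the polynomial ring only in characteristic zero; see [LSW].

Beyond standard homological algebra [La], Theorems A, B, C and E use only two facts about $GL_N$ over $\mathbb Q$, stated in Section 3.

## 2. Equations for weak dimension two

We use the equational criterion for flatness and the Govorov–Lazard theorem. The latter says that a flat module is a filtered colimit of finite free modules. Hence every map from a finitely presented module to a flat module factors through a finite free module.

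A *triple* over a ring $A$ is a sequence of finite matrices $(\alpha,\beta,\gamma)$ over $A$ with $\alpha\beta=0$ and $\beta\gamma=0$. A *factorization* of the triple over an $A$-algebra $B$ is a pair of finite matrices $X,Y$ over $B$ with
$$XY=\beta,\qquad \alpha X=0,\qquad Y\gamma=0.$$

**Lemma 2.1.** *The following are equivalent.*

1. $\operatorname{wdim}R\le2$.
2. *The kernel of every finite matrix over $R$ is flat.*
3. *Every triple over $R$ has a factorization over $R$.*

*Proof.* The kernel of a matrix is a second syzygy of its cokernel. Also $\operatorname{wdim}R$ is the supremum of $\operatorname{fd}R/I$ over finitely generated ideals $I$. So (1) and (2) are equivalent.

In a triple, $\beta$ induces a map $\operatorname{coker}\gamma\to\ker\alpha$. If $\ker\alpha$ is flat, this map factors through a finite free module, which gives (3). Conversely, (3) with $\gamma$ a single column is the equational criterion for flatness of $\ker\alpha$. ∎

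**Corollary 2.2.** *If $\operatorname{wdim}R\le2$, every element of $R$ lies in a countable subring $R'$ with $\operatorname{wdim}R'\le2$.*

*Proof.* Start with the subring generated by the element. Given a countable subring, adjoin the entries of one factorization in $R$ for each of its countably many triples. Repeat this and take the union. ∎

## 3. Proof of Theorem A

Fix a $\mathbb Q$-algebra $A$ and a triple $(\alpha,\beta,\gamma)$ over $A$, with $\beta$ of size $r\times s$. Put $N=r$, and let $X$ and $Y$ be matrices of indeterminates of sizes $r\times N$ and $N\times s$. The group $G=GL_N(\mathbb Q)$ acts on $\mathbb Q[X,Y]$ by the substitutions
$$X\mapsto Xg^{-1},\qquad Y\mapsto gY.$$

We use two classical facts [We], valid for all $r,s,N$.

- **Complete reducibility.** Rational representations of $G$ are semisimple. Each therefore has a unique equivariant projection $E$ onto its invariants, the Reynolds operator. It commutes with equivariant linear maps and preserves every $G$-stable subspace.
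- **The first fundamental theorem.** The algebra $\mathbb Q[X,Y]^G$ is generated by the entries of $Z=XY$.

Since $N=r$, the entries of $Z$ are algebraically independent, as one sees by specializing $X$ to the identity. The operator $E:\mathbb Q[X,Y]\to\mathbb Q[Z]$ is $\mathbb Q[Z]$-linear and preserves degrees, where $\deg Z_{ij}=2$.

Tensoring with $A$, on which $G$ acts trivially, gives the Reynolds operator $E:A[X,Y]\to A[Z]$. Define
$$\rho:A[X,Y]\to A,\qquad \rho(f)=E(f)\big|_{Z=\beta}.$$
This map is $A$-linear, and $\rho(1)=1$. Let $\mathfrak a\subseteq A[X,Y]$ be the ideal generated by the entries of $XY-\beta$, $\alpha X$ and $Y\gamma$.

**Lemma 3.1.**

1. $\rho(\mathfrak a)=0$.
2. *If the entries of $\beta$ generate an ideal $\mathfrak b$ with $\mathfrak b^m=0$, then $\rho$ vanishes on the ideal $(X,Y)^{2m}$.*
3. *If $A$ is a domain, then $\rho$ vanishes on some prime ideal $\mathfrak p\supseteq\mathfrak a$.*

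*Proof.* (1) Since $E$ is $A[Z]$-linear, $\rho$ kills all multiples of the entries of $XY-\beta$.

Next fix $f\in\mathbb Q[X,Y]$ and an index $l\le N$. Add to $X$ a new row $T=(T_1,\dots,T_N)$ of indeterminates, transforming by $T\mapsto Tg^{-1}$. The polynomial $E(T_lf)\in\mathbb Q[T,X,Y]$ is invariant and homogeneous of degree one in $T$. The first fundamental theorem, applied with $r+1$ rows, gives polynomials $f_j$ with
$$E(T_lf)=\sum_{j=1}^s (TY)_j\,f_j(Z).$$
Substituting the $i$-th row of $X$ for $T$ is equivariant, so it commutes with $E$. Hence
$$E(X_{il}f)=\sum_{j=1}^s Z_{ij}\,f_j(Z)\qquad(1\le i\le r),$$
where the $f_j$ do not depend on $i$. It follows that, for every $k$,
$$\rho\big((\alpha X)_{kl}\,f\big)=\sum_j(\alpha\beta)_{kj}\,f_j(\beta)=0.$$
By $A$-linearity this holds for all $f\in A[X,Y]$. The symmetric argument, which adds a column to $Y$ and uses $\beta\gamma=0$, handles the entries of $Y\gamma$.

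(2) The operator $E$ sends a monomial of degree at least $2m$ into $(Z)^m$. So $\rho$ sends it into $\mathfrak b^m=0$.

(3) Let $F=\operatorname{Frac}A$, and let $\pi$ be an $r\times r$ matrix projecting $F^r$ onto the image of $\beta$. Then $\pi\beta=\beta$ and $\alpha\pi=0$. Let $U$ be an $N\times N$ matrix of indeterminates, and consider the $A$-algebra map
$$\sigma:A[X,Y]\to F[U,(\det U)^{-1}],\qquad X\mapsto\pi U^{-1},\quad Y\mapsto U\beta.$$
Its kernel $\mathfrak p$ is prime and contains $\mathfrak a$. It is $G$-stable, because $U\mapsto gU$ defines an automorphism of the target. Thus $f\in\mathfrak p$ implies $E(f)\in\mathfrak p$. Since $\sigma(Z)=\beta$, we get $\rho(f)=\sigma(E(f))=0$. ∎

Call a ring extension $A\subseteq B$ *split* if it has an $A$-linear retraction.

**Proposition 3.2.** *Every triple over a $\mathbb Q$-algebra $A$ has a factorization over a finitely generated split extension $B$ of $A$. If $A$ is a domain, or is zero-dimensional local, then $B$ can be chosen with the same property.*

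*Proof.* In general take $B=A[X,Y]/\mathfrak a$. For a domain take $B=A[X,Y]/\mathfrak p$. In both cases $\rho$ induces a retraction, and in particular $A\to B$ is injective.

Suppose that $(A,\mathfrak m)$ is zero-dimensional local. After changing bases in $A^r$ and $A^s$, we may assume that
$$\beta=\begin{pmatrix}1&0\\0&\beta_0\end{pmatrix},$$
where $1$ is an identity block and $\beta_0$ has entries in $\mathfrak m$. Then $\alpha=(0\ \ \alpha_0)$ and $\gamma=\binom{0}{\gamma_0}$, and $(\alpha_0,\beta_0,\gamma_0)$ is a triple. Adding identity blocks to a factorization of this triple gives one of the original triple. If $\beta_0$ is empty, no extension is needed.

We may therefore assume that $\mathfrak b\subseteq\mathfrak m$, so that $\mathfrak b^m=0$ for some $m\ge1$. Take
$$B=A[X,Y]/\big(\mathfrak a+(X,Y)^{2m}\big).$$
This is a split extension by Lemma 3.1. It is generated over $A$ by nilpotent elements, so it is zero-dimensional local. ∎

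*Proof of Theorem A.* We may assume $A\ne0$, so $A$ is infinite. Index the triples over $A$ as $(\tau_\lambda)_{\lambda<\kappa}$, where $\kappa=|A|$. We construct a chain of rings $B_\lambda$, for $\lambda\le\kappa$, with compatible $A$-linear retractions $\rho_\lambda:B_\lambda\to A$.

Put $B_0=A$. Given $B_\lambda$, use Proposition 3.2 to choose a finitely generated split extension $B_{\lambda+1}$ over which $\tau_\lambda$ has a factorization. Let $\rho_{\lambda+1}$ be the retraction $B_{\lambda+1}\to B_\lambda$ followed by $\rho_\lambda$. This extends $\rho_\lambda$. At limit ordinals take the unions of the rings and of the retractions.

Then $A^\sharp=B_\kappa$ is a split extension of $A$ of cardinality $|A|$, over which every triple from $A$ has a factorization. Put
$$A_0=A,\qquad A_{i+1}=A_i^\sharp,\qquad R=\bigcup_iA_i.$$
The composite retractions $A_i\to A$ are compatible, so $A\subseteq R$ is split. Every triple over $R$ is defined over some $A_i$ and has a factorization over $A_{i+1}$. By Lemma 2.1, $\operatorname{wdim}R\le2$.

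Both the class of domains and the class of zero-dimensional local rings are closed under unions of chains. This gives the remaining assertions. ∎

## 4. Frobenius and Koszul homology

For a sequence $a=(a_1,\dots,a_r)$ and a module $M$, let $K(a;M)$ be the Koszul complex. Its standard basis vectors are $e_T$, for $T\subseteq\{1,\dots,r\}$. Write $a^q=(a_1^q,\dots,a_r^q)$. There is a chain map
$$\theta_q:K(a^q;M)\to K(a;M),\qquad e_T\mapsto\Big(\prod_{i\in T}a_i\Big)^{q-1}e_T.$$

**Theorem 4.1.** *Let $a$ be a finite sequence in a ring $R$ with $\operatorname{fd}_RR/(a)<n$, where $n\ge1$. Let $p$ be a prime, let $q=p^n$, and let $M$ be an $R/pR$-module. Then $\theta_q$ induces the zero map*
$$H_n(a^q;M)\to H_n(a;M).$$

It will be essential that $q$ does not depend on the length of $a$.

Put $S=R/pR$ and $K=K(a;S)$. For a vector or matrix $v$ over an $\mathbb F_p$-algebra, let $v^{[p]}$ be obtained by raising each entry to the $p$-th power. This operation respects sums and matrix products. For a Koszul chain $c$, put
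$$\Phi(c)=\theta_p(c^{[p]}).$$
Then $\partial\Phi(c)=\Phi(\partial c)$.

The next lemma is a Koszul version of the fact that Frobenius kills the higher homotopy of simplicial commutative $\mathbb F_p$-algebras [BS, §11]. We give a direct proof.

**Lemma 4.2.** *If $j\ge1$ and $c\in K_j$ is a cycle, then $\Phi(c)$ is a boundary.*

*Proof.* First let the $a_i$ and the coordinates of a $j$-chain $c$ be independent indeterminates over $\mathbb F_p$. Over this polynomial ring, the Koszul complex on $a$ is exact in positive degrees. By induction on $j$, we construct $(j+1)$-chains $h_j(c)$ with polynomial coordinates such that $h_j(0)=0$ and
$$\partial h_1(c)=\Phi(c)-(\partial c)^{p-1}c,\qquad
\partial h_j(c)=\Phi(c)-h_{j-1}(\partial c)\quad(j\ge2).$$

For $j=1$, the boundary of the right side is $(\partial c)^p-(\partial c)^p=0$. For $j\ge2$, substituting the cycle $\partial c$ in the identity for $h_{j-1}$ gives $\partial h_{j-1}(\partial c)=\Phi(\partial c)$. So the right side is again a cycle.

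Exactness now provides $h_j(c)$. The right side vanishes at $c=0$, so $h_j(0)$ is a cycle. Subtracting it arranges $h_j(0)=0$.

Specializing to a cycle $c$ over $S$ gives $\Phi(c)=\partial h_j(c)$. ∎

*Proof of Theorem 4.1.* Add free generators to $K(a;R)$ in degrees $2,3,\dots$ to kill its positive-degree homology. This produces a free resolution $P$ of $R/(a)$ that agrees with $K(a;R)$ in degrees $0$ and $1$. It contains $K(a;R)$ as a subcomplex spanned by part of a basis.

Put $C=P\otimes_RS$. Let $C^{(e)}$ be the complex obtained by raising the entries of the differentials of $C$ to the power $p^e$, and write $\partial_e$ for its differential. It contains $K(a^{p^e};S)$ as a subcomplex.

**Claim.** For each $e\ge0$ there is a chain map $\psi_e:C^{(e)}\to K$, defined in degrees at most $e+1$, that agrees with $\theta_{p^e}$ on the Koszul subcomplex.

Take $\psi_0$ to be the identity. Given $\psi_e$, define
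$$\psi_{e+1}=\theta_p\circ\psi_e^{[p]}$$
in degrees at most $e+1$. In these degrees it is a chain map, and it extends $\theta_p\circ\theta_{p^e}^{[p]}=\theta_{p^{e+1}}$.

Let $g$ be a basis vector of degree $e+2$. If $g$ lies in the Koszul subcomplex, put $\psi_{e+1}(g)=\theta_{p^{e+1}}(g)$. Otherwise, note that $c=\psi_e(\partial_eg)$ is a cycle in $K_{e+1}$ and that
$$\psi_{e+1}(\partial_{e+1}g)=\theta_p(c^{[p]})=\Phi(c).$$
By Lemma 4.2 this is a boundary. Let $\psi_{e+1}(g)$ be a chain that it bounds. This proves the claim.

Let $M'$ be the abelian group $M$ with $x\in R$ acting as multiplication by $x^q$. Then $C^{(n)}\otimes_SM\cong P\otimes_RM'$ as complexes of abelian groups. Hence
$$H_n(C^{(n)}\otimes_SM)\cong\operatorname{Tor}^R_n(R/(a),M')=0.$$
So every $n$-cycle $\zeta$ of $K(a^q;M)$ has the form $\partial_n\eta$ with $\eta\in C^{(n)}_{n+1}\otimes_SM$. Therefore $\theta_q(\zeta)=\psi_n(\partial_n\eta)=\partial\psi_n(\eta)$ is a boundary. ∎

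*Proof of Theorem E.* Take $a=(x_1,\dots,x_n)$ and $M=R/(p,x_1^q,\dots,x_n^q)$. The top basis vector of $K(a^q;M)$ is a cycle, and $K(a;M)$ has no nonzero boundaries in degree $n$. By Theorem 4.1, $(x_1\cdots x_n)^{q-1}=0$ in $M$.

Thus $\mathbb F_p[x_1,\dots,x_n]/(x_1^{p^n},\dots,x_n^{p^n})$ embeds in no ring of weak dimension less than $n$. The tensor product of these algebras over all $n$ embeds in no ring of finite weak dimension. ∎

## 5. Proof of Theorem B

Fix a prime $p$. For a ring $R$, define the ideals
$$N_n(R)=\big(x\in R: x^n=0\big),\qquad
\Sigma(R)=\big(z\in R: z\in\operatorname{Ann}(z)+pR\big).$$
When $\operatorname{wdim}R\le2$, we will show that $\Sigma(R)^3\subseteq pR$ and $N_n(R)=N_n(R)\Sigma(R)$. Together these make $N_n(R)$ divisible by $p$.

### Flat submodules and annihilators

**Lemma 5.1.** *Let $R$ be any ring and $W\subseteq R^r$ a flat submodule. Suppose the entries of $w\in W$ generate an ideal whose $n$-th power is zero. Then $w\in\mathfrak vW$ for some finitely generated ideal $\mathfrak v$ with $\mathfrak v^n=0$.*

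*Proof.* The map $W^{\otimes n}\to(R^r)^{\otimes n}$ is a composite of maps obtained by tensoring the inclusion with flat modules, so it is injective. Hence $w^{\otimes n}=0$ in $W^{\otimes n}$.

Write $W=\varinjlim F_\lambda$ with $F_\lambda$ finite free. Then $W^{\otimes n}=\varinjlim F_\lambda^{\otimes n}$. So $w$ is the image of some $v\in F_\lambda$ with $v^{\otimes n}=0$. Let $\mathfrak v$ be generated by the coordinates of $v$. ∎

Part (3) of the next lemma is a variant of an argument from almost ring theory [GR, §2.1].

**Lemma 5.2.** *Let $\operatorname{wdim}R\le2$, let $x\in R$, and put $J=\operatorname{Ann}(x)$.*

1. *$J$ is flat and $J=J^2$.*
2. *$\operatorname{wdim}R/J\le2$.*
3. *For every power $q$ of $p$, we have $J\subseteq pR+(a^q:a\in J)$.*

*Proof.* (1) Flatness follows from Lemma 2.1. Multiplication by $x$ gives an injection $R/J\to R$. Tensoring with $J$ gives an injection $J/J^2\to J$ with image $xJ=0$.

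(2) Let $M$ be an $R/J$-module. Then $J\otimes_RM=(J/J^2)\otimes_RM=0$. Since $J$ is flat, it follows that $\operatorname{Tor}_i^R(R/J,M)=0$ for all $i>0$. A flat $R$-resolution of $M$ of length two therefore reduces to a flat $R/J$-resolution of $M$.

(3) Since $J=J^q$, it suffices to treat a product $a_1\cdots a_q$ with $a_i\in J$. The multiplication map $J^{\otimes q}\to R$ is injective by flatness. So $a_1\otimes\cdots\otimes a_q$ is invariant under cyclic permutation of the factors.

By the Govorov–Lazard theorem, this tensor is the image of a cyclically invariant tensor in $F^{\otimes q}$, for some finite free module $F$ mapping to $J$. Let $b_l\in J$ be the images of the basis vectors of $F$.

An invariant tensor is a linear combination of orbit sums of basis tensors. The sum over an orbit of size one maps to some $b_l^q$. Every other orbit has size divisible by $p$, and its members have the same image in $R$. So its sum maps into $pR$. ∎

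### The cube of $\Sigma(R)$

**Proposition 5.3.** *If $\operatorname{wdim}R\le2$, then $\Sigma(R)^3\subseteq pR$.*

*Proof.* Put $q=p^3$ and $S=R/pR$. Call an element of $S$ a *Koszul value* if it has the form $\varphi(\theta_q\zeta)$, where

- $a$ is a finite sequence in $R$;
- $\zeta$ is a $1$-cycle of $K(a^q;S)$;
- $\varphi:K_1(a;S)\to S$ is a linear form vanishing on boundaries.

*Step 1: the product of three Koszul values is zero.* Let the values come from $(a,\zeta,\varphi)$, $(a',\zeta',\varphi')$ and $(a'',\zeta'',\varphi'')$. The Koszul complex of the concatenated sequence is the tensor product of the three Koszul complexes, and this identification is compatible with $\theta_q$.

The chain $\zeta\otimes\zeta'\otimes\zeta''$ is a $3$-cycle. By Theorem 4.1 with $n=3$, its image
$$\theta_q\zeta\otimes\theta_q\zeta'\otimes\theta_q\zeta''$$
is a boundary. Extend $\varphi\otimes\varphi'\otimes\varphi''$ by zero from the summand of tridegree $(1,1,1)$ to all $3$-chains. This linear form vanishes on boundaries. Its value on the displayed chain is the product of the three Koszul values, which is therefore zero.

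*Step 2: if $z\in\operatorname{Ann}(z)+pR$, then the image of $z$ in $S$ is a sum of Koszul values.* Put $J=\operatorname{Ann}(z)$. By Lemma 5.2(3),
$$z\equiv\sum_{k=1}^r a_k^qw_k\pmod{pR}$$
for some $a_k\in J$ and $w_k\in R$.

The Koszul differential induces a map $K_1(a;R)/\partial K_2(a;R)\to J$. Its source is finitely presented and its target is flat, so it factors through a finite free module. Thus there are finitely many $b_l\in J$, and linear forms $\varphi_l:K_1(a;R)\to R$ vanishing on boundaries, such that
$$\partial=\sum_lb_l\varphi_l\quad\text{on }K_1(a;R).$$

Now reduce modulo $p$. The chain $w=\sum_kw_ke_k\in K_1(a^q;S)$ has boundary $z$. Since $b_lz=0$, each $\zeta_l=b_lw$ is a cycle. In $S$ we have
$$\sum_l\varphi_l(\theta_q\zeta_l)=\sum_lb_l\varphi_l(\theta_qw)=\partial(\theta_qw)=z.$$

The two steps show that any product of three generators of $\Sigma(R)$ lies in $pR$. ∎

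### Flat nilpotent ideals

**Lemma 5.4.** *Let $R$ be countable with $\operatorname{wdim}R\le2$, and let $x^n=0$. There is a flat ideal $L$ containing $x$ such that $L^n=0$ and*
$$W\cap LR^r=LW\tag{$*$}$$
*whenever $W\subseteq R^r$ is the kernel of a finite matrix.*

*Proof.* There are countably many pairs $(\alpha,w)$ consisting of a finite matrix and a vector in its kernel. List them in a sequence in which each pair occurs infinitely often. We construct finitely generated ideals $L_0=(x)\subseteq L_1\subseteq\cdots$ with $L_i^n=0$.

Let $(\alpha,w)$ be the $i$-th pair, and put $W=\ker\alpha\subseteq R^r$. If $w\notin L_iR^r$, put $L_{i+1}=L_i$. Otherwise choose $g\in R^s$ whose entries generate $L_i$. Apply Lemma 5.1 to the element $(w,g)$ of the flat submodule $W\oplus R^s\subseteq R^{r+s}$. We obtain a finitely generated ideal $L_{i+1}$ with
$$L_{i+1}^n=0,\qquad L_i\subseteq L_{i+1},\qquad w\in L_{i+1}W.$$

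The union $L=\bigcup_iL_i$ satisfies $L^n=0$ and $(*)$. Condition $(*)$ for kernels of single rows is the equational criterion for flatness of $L$. ∎

### Conclusion of the proof

We show by induction on $n$ that
$$N_n(R)=pN_n(R)\quad\text{for every ring }R\text{ with }\operatorname{wdim}R\le2.\tag{$**$}$$
For $n=1$ both sides are zero. Let $n\ge2$ and $x^n=0$. We claim that $x\in N_n(R)\Sigma(R)$.

For a subring $R'\subseteq R$ we have $N_n(R')\subseteq N_n(R)$ and $\Sigma(R')\subseteq\Sigma(R)$. By Corollary 2.2, we may therefore assume in proving the claim that $R$ is countable. Choose $L$ as in Lemma 5.4, and put $J=\operatorname{Ann}(x)$ and $\bar R=R/J$.

By $(*)$, we have $L\cap J=JL$. So the image of $L$ in $\bar R$ is
$$\bar L\cong L/JL=L\otimes_R\bar R,$$
a flat ideal of $\bar R$. Since $x^{n-1}\in J$, the element $\bar x\in\bar L$ satisfies $\bar x^{\,n-1}=0$. By Lemma 5.2(2), the induction hypothesis applies to $\bar R$. Together with Lemma 5.1, it gives
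$$\bar x\in N_{n-1}(\bar R)\,\bar L\subseteq p\bar L.$$
Using $L\cap J=JL$ again, we can write
$$x=\sum_{k=1}^ra_kw_k+py,\qquad a_k\in J,\quad w_k,y\in L.$$

Define the linear form $\ell:R^{r+1}\to R$ by $\ell(u_1,\dots,u_r,t)=\sum_ka_ku_k+pt$, and put
$$W=\{v\in R^{r+1}: a_k\,\ell(v)=0\text{ for all }k\}.$$
This is the kernel of a finite matrix. If $v\in W$, then every $a_k$ annihilates $\ell(v)$, so $\ell(v)\in\operatorname{Ann}(\ell(v))+pR$. Thus $\ell(W)\subseteq\Sigma(R)$.

Since $a_kx=0$ for all $k$, the vector $(w_1,\dots,w_r,y)$ lies in $W\cap LR^{r+1}=LW$. Applying $\ell$ gives
$$x\in L\,\ell(W)\subseteq N_n(R)\Sigma(R).$$
This proves the claim.

For arbitrary $R$ with $\operatorname{wdim}R\le2$, the claim and Proposition 5.3 now give
$$N_n(R)=N_n(R)\Sigma(R)=N_n(R)\Sigma(R)^3\subseteq pN_n(R).$$
This proves $(**)$. Hence $\operatorname{Nil}(R)=\bigcup_nN_n(R)$ is $p$-divisible.

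Finally, suppose that $x^n=0$ and $px=0$. The ideal $\operatorname{Ann}(p)$ is flat and contains $x$. By Lemma 5.1 and $(**)$,
$$x\in N_n(R)\operatorname{Ann}(p)=pN_n(R)\operatorname{Ann}(p)=0.$$
So multiplication by every prime $p$ is bijective on $\operatorname{Nil}(R)$. This proves Theorem B. ∎

## 6. Proof of Corollary D

We use Jensen's theorem that a countable ring satisfies $\operatorname{gldim}R\le\operatorname{wdim}R+1$ [Je].

**(1)** Apply Theorem A to $\mathbb Q[\varepsilon]/(\varepsilon^2)$. This gives a countable, non-reduced, zero-dimensional local ring with $\operatorname{wdim}\le2$, and hence $\operatorname{gldim}\le3$.

For the lower bounds, let $R$ be any ring with an element $z\ne0$ such that $z^2=0$. If $\operatorname{wdim}R\le1$, then $Rz$ is flat. So $Rz\cong Rz\otimes_RRz$ injects into $R$ with image $Rz^2=0$, a contradiction.

If $\operatorname{gldim}R\le2$, localize at a prime containing $\operatorname{Ann}(z)$, so that $z$ remains nonzero. Now $\operatorname{Ann}(z)$ is projective over a local ring, hence free by Kaplansky's theorem. It is killed by $z$, so it is zero. But it contains $z$, a contradiction.

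**(2)** Apply Theorem A to $\mathbb Q[x_{ij}:i,j\ge1]/(x_{ij}^2)$ to obtain a zero-dimensional local ring $R$. By the lower bound in (1), $\operatorname{wdim}R=2$. Define flat modules
$$L_i=\varinjlim\big(R\xrightarrow{x_{i1}}R\xrightarrow{x_{i2}}R\to\cdots\big).$$
Then $L_i\otimes_RL_i=0$, because $x_{ij}^2=0$. On the other hand, $L_1\otimes_R\cdots\otimes_RL_m\ne0$, because products of distinct $x_{ij}$ are nonzero in $R$.

Writing $\ltimes$ for the trivial ring extension, put
$$R_m=(R\ltimes L_1)\otimes_R\cdots\otimes_R(R\ltimes L_m),\qquad d_m=\operatorname{wdim}R_m.$$
Each $R_m$ is zero-dimensional local, and $d_0=2$. It suffices to show that $m\le d_m\le d_{m-1}+1$ for $m\ge1$, since the sequence $(d_m)$ then takes every integer value $n\ge2$.

For the upper bound, put $T=R_{m-1}$ and $L=T\otimes_RL_m$. Then $R_m=T\ltimes L$ is flat over $T$, and $R_m\otimes_TL\cong L$. Every $R_m$-module $M$ fits into an exact sequence of $R_m$-modules
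$$0\to R_m\otimes_T(L\otimes_TM)\to R_m\otimes_TM\to M\to0.$$
Here the first term is $L\otimes_TM$, and it maps by $l\otimes u\mapsto l\otimes u-1\otimes lu$. The first two terms have flat dimension at most $d_{m-1}$ over $R_m$. So $d_m\le d_{m-1}+1$.

For the lower bound, $L_i\cong(R\ltimes L_i)\otimes_RL_i$ is flat over $R\ltimes L_i$. Thus $[L_i\to R\ltimes L_i]$ is a flat resolution of $R$ over $R\ltimes L_i$, and it is split over $R$. The tensor product over $R$ of these $m$ complexes is a flat $R_m$-resolution of $R$. Its differentials vanish after applying $-\otimes_{R_m}R$, so
$$\operatorname{Tor}^{R_m}_m(R,R)\cong L_1\otimes_R\cdots\otimes_RL_m\ne0.$$

**(3)** Apply Theorem A to $A=\mathbb Q[t^2,t^3]$. We obtain a countable domain $R$ with $\operatorname{wdim}R\le2$ and $\operatorname{gldim}R\le3$. The element $t=t^3/t^2$ of its fraction field has its square and cube in $R$. If $t\in R$, applying the retraction $R\to A$ to $t^3=t^2\cdot t$ gives $t^3\in t^2A$, which is false. So $R$ is not seminormal. ∎

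**Remark.** These examples show that finite global dimension does not imply homotopy invariance of $K_0$ or $K_1$ for commutative rings.

For the ring in (1), the unit $1+\varepsilon T$ shows that $K_1(R)\to K_1(R[T])$ is not surjective. A domain $R$ satisfies $\operatorname{Pic}R=\operatorname{Pic}R[T]$ only if it is seminormal [Sw]. Taking determinants, it follows that $K_0(R)\to K_0(R[T])$ is not surjective for the ring in (3). See Dahlhausen [Da] for earlier failures of homotopy invariance among non-coherent rings satisfying a regularity condition.

## References

[AJK] J. Abuhlail, M. Jarrar, S. Kabbaj, *Commutative rings in which every finitely generated ideal is quasi-projective*, J. Pure Appl. Algebra 215 (2011).

[BG] S. Bazzoni, S. Glaz, *Gaussian properties of total rings of quotients*, J. Algebra 310 (2007), 180–193.

[BS] B. Bhatt, P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017).

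[Da] C. Dahlhausen, *Regularity of semi-valuation rings and homotopy invariance of algebraic K-theory*, arXiv:2403.02413.

[DT] G. Donadze, V. Z. Thomas, *Bazzoni–Glaz conjecture*, J. Algebra 420 (2014), 141–160.

[G1] S. Glaz, *Commutative Coherent Rings*, Lecture Notes in Math. 1371, Springer, 1989.

[G2] S. Glaz, *The weak dimensions of Gaussian rings*, Proc. Amer. Math. Soc. 133 (2005), 2507–2513.

[GR] O. Gabber, L. Ramero, *Almost Ring Theory*, Lecture Notes in Math. 1800, Springer, 2003.

[GS] S. Glaz, R. Schwarz, *Prüfer conditions in commutative rings*, Arab. J. Sci. Eng. 36 (2011), 967–983.

[Ho] M. Hochster, *Topics in the Homological Theory of Modules over Commutative Rings*, CBMS Regional Conf. Ser. Math. 24, Amer. Math. Soc., 1975.

[Je] C. U. Jensen, *On homological dimensions of rings with countably generated ideals*, Math. Scand. 18 (1966), 97–105.

[La] T. Y. Lam, *Lectures on Modules and Rings*, Graduate Texts in Math. 189, Springer, 1999.

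[LSW] G. Lyubeznik, A. K. Singh, U. Walther, *Local cohomology modules supported at determinantal ideals*, J. Eur. Math. Soc. 18 (2016).

[O1] B. L. Osofsky, *Global dimension of commutative rings with linearly ordered ideals*, J. London Math. Soc. 44 (1969), 183–185.

[O2] B. L. Osofsky, *A commutative local ring with finite global dimension and zero divisors*, Trans. Amer. Math. Soc. 141 (1969), 377–385.

[Sw] R. G. Swan, *On seminormality*, J. Algebra 67 (1980), 210–229.

[We] H. Weyl, *The Classical Groups: Their Invariants and Representations*, Princeton University Press, 1939.

[Z1] X. Zhang, *Total rings of quotients with arbitrary weak global dimensions*, arXiv:2609.33604.

[Z2] X. Zhang, *The finitistic weak dimensions of Gaussian rings*, arXiv:2609.38241.
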